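# Magnetization of polydisperse ferrofluids: The three-particle cluster to all orders in the dipolar coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium magnetization of polydisperse dipolar hard spheres is calculated through second order in the volume fraction and to all orders in the dipolar coupling, for arbitrary magnetic fields. The cluster expansion of Huke and Lücke contains only the lowest coupling term at this order in the volume fraction. Here every term is reduced to a finite sum of generalized Langevin functions multiplied by closed expressions in the particle diameters. The third- and fourth-order terms are written out. The coupling series converges for size distributions with a cutoff, whereas for lognormal and gamma distributions it diverges.

## I. Introduction

The particles of a ferrofluid differ in size and magnetic moment, and in concentrated samples they interact noticeably. Both properties affect the magnetization curve. Huke and Lücke [1,2] treated them together in a cluster expansion for dipolar hard spheres,

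$$
M=\frac{N\bar m}{\mu_0V}\sum_{m,n}\bar\phi^{\,m}\bar\epsilon^{\,n}L_{m,n}(\bar\alpha).\tag{1.1}
$$

Here $\bar\phi$, $\bar\epsilon$ and $\bar\alpha$ measure the volume fraction, the dipolar coupling and the internal field. Reference [1] gives the pair terms $L_{1,n}$ for $n\le5$, but only one three-particle term, $L_{2,2}$.

Polydisperse fluids in arbitrary fields have also been described by the mean spherical approximation [3] and by the modified mean-field theory [4]. The latter has been supplemented with further terms in the coupling [5,6]. Exact virial coefficients are best known for vanishing field. For identical spheres the second one is known at any coupling [7], and the third pressure and dielectric coefficients have been expanded in the coupling [8,9]. Binary mixtures were treated in [10,11]. The three-particle term of their pair distribution function is known to fourth order [10], and a recent account reports nothing higher [12]. The closest work for finite fields is that of Elfimova, Ivanov and Camp [13]. They showed that a field changes the formula for the third virial coefficient, and expanded this coefficient to third order for identical spheres.

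In this paper we determine all $L_{1,n}$ and all $L_{2,n}$ for any field and any distribution of diameters and moments. To our knowledge, neither the general $L_{2,n}$, nor $L_{2,3}$ for general distributions, nor $L_{2,4}$ at finite field has been given before. The main step is to separate the three-particle integral into orientational and geometric factors, both of which can be evaluated in finite form.

Section II recalls the expansion. The coefficients are derived in Sec. III, with the general result in Sec. III C and the third and fourth orders in Sec. III D. Section IV treats the initial susceptibility and the convergence of the coupling series. Section V contains checks against known cases, and Sec. VI concludes.

## II. Cluster expansion up to three particles

We use the model and units of [1]. Particle $i$ has diameter $\Delta_i\bar D$ and moment $\mu_i\bar m\,\mathbf e_i$, with $|\mathbf e_i|=1$. Lengths are measured in units of $\bar D$, and

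$$
\bar\phi=\frac{N\pi\bar D^3}{6V},\qquad \bar\epsilon=\frac{\bar m^2}{4\pi\mu_0kT\bar D^3},\qquad\bar\alpha=\frac{\bar mH}{kT}.
$$

The number density is then $6\bar\phi/\pi$. With $\Delta_{ij}=(\Delta_i+\Delta_j)/2$, the Mayer function is

$$
f_{ij}=\sum_{n\ge0}\frac{(\bar\epsilon\mu_i\mu_j)^n}{n!}\,w_n(r;\Delta_{ij})\,X_{ij}(\hat{\mathbf r})^n,\qquad
X_{ij}(\hat{\mathbf n})=3(\mathbf e_i\cdot\hat{\mathbf n})(\mathbf e_j\cdot\hat{\mathbf n})-\mathbf e_i\cdot\mathbf e_j,\tag{2.1}
$$

where $w_0(r;a)=-\theta(a-r)$ and $w_n(r;a)=\theta(r-a)r^{-3n}$ for $n\ge1$. We call the $n$th term a bond of order $n$.

As in [1,2], dipoles beyond a large distance $r_s$ are replaced by a continuum. The particles then feel the field $H_s=H+M/3$, so that

$$
\bar\alpha_s=\bar\alpha+8\bar\phi\bar\epsilon\,\mathcal M,\qquad \mathcal M\equiv\frac{\mu_0VM}{N\bar m}=\frac{\partial\Psi}{\partial\bar\alpha_s},\qquad\Psi=\frac{\ln Z}{N}.\tag{2.2}
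$$

Let $\langle\cdot\rangle_0$ denote the average for noninteracting particles in this field, and $\langle\cdot\rangle_P$ the average over independently drawn pairs $(\Delta_i,\mu_i)$. Define

$$
B_{12}=\int f_{12}\,d^3r_{12},\qquad \Theta_{123}=\int f_{12}f_{13}f_{23}\,d^3r_{12}\,d^3r_{13}.
$$

We decompose $\ln\langle\prod(1+f_{ij})\rangle_0$ into the contributions of pairs, triples, and larger sets. A pair contributes $\langle B_{12}\rangle_0/V$ in leading order. A triple contributes $\ln\langle(1+f_{12})(1+f_{13})(1+f_{23})\rangle_0$ minus its three pair contributions. In order $V^{-2}$ this leaves $\langle\Theta_{123}\rangle_0$ and three covariances of pair integrals. Hence $\Psi=\Psi_0+\bar\phi\Psi_1+\bar\phi^2\Psi_2+O(\bar\phi^3)$, with

$$
\Psi_1=\frac3\pi\big\langle\langle B_{12}\rangle_0\big\rangle_P,\tag{2.3}
$$

$$
\Psi_2=\frac6{\pi^2}\big\langle\langle\Theta_{123}\rangle_0\big\rangle_P+\frac{18}{\pi^2}\big\langle\langle B_{12}B_{13}\rangle_0-\langle B_{12}\rangle_0\langle B_{13}\rangle_0\big\rangle_P .\tag{2.4}
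$$

We call the two terms in (2.4) the triangle and the chain. The chain is the polydisperse form of the additional term found in [13].

The first-order bond drops out of $B_{12}$ for every $r_s$, because its angular average is zero. All other integrals converge absolutely. For the triangle this follows from Young's inequality,

$$
\Big|\int f_{12}f_{13}f_{23}\,d^3r_{12}\,d^3r_{13}\Big|\le\|f_{12}\|_{3/2}\|f_{13}\|_{3/2}\|f_{23}\|_{3/2}.\tag{2.5}
$$

We may therefore let $r_s\to\infty$.

## III. Calculating the equilibrium magnetization

### A. Notation

We write $\Psi_m=\sum_n\bar\epsilon^{\,n}\Psi_{m,n}$. The sides of a triangle are $x=r_{12}$, $y=r_{13}$, $z=r_{23}$, and the contact distances are

$$
a=\Delta_{12},\qquad b=\Delta_{13},\qquad c=\Delta_{23}.
$$

Since the diameters are positive, $a,b,c$ obey the triangle inequalities.

Let $\mathbf h$ be the field direction, $\alpha_i=\mu_i\bar\alpha_s$, and $\gamma_{ij}=\mathbf e_i\cdot\mathbf e_j$. The generalized Langevin functions $\mathcal L_j(\alpha)=\langle P_j(\mathbf e\cdot\mathbf h)\rangle_0$ are averages of Legendre polynomials. They satisfy

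$$
\mathcal L_0=1,\qquad\mathcal L_1=\coth\alpha-\frac1\alpha,\qquad\mathcal L_{j+1}=\mathcal L_{j-1}-\frac{2j+1}{\alpha}\mathcal L_j .
$$

We abbreviate

$$
[j_1j_2j_3]=\mathcal L_{j_1}(\alpha_1)\mathcal L_{j_2}(\alpha_2)\mathcal L_{j_3}(\alpha_3).
$$

The ideal term is $\Psi_0'=\mathcal L_{\rm poly}=\langle\mu_1\mathcal L_1(\alpha_1)\rangle_P$. Isotropic averages over a unit vector follow from the pairing rule

$$
\Big\langle\prod_{i=1}^{2k}\hat{\mathbf n}\cdot\mathbf v_i\Big\rangle_{\hat n}=\frac1{(2k+1)!!}\sum_{\rm pairings}\ \prod_{(ij)}\mathbf v_i\cdot\mathbf v_j .\tag{3.1}
$$

### B. The magnetization in $O(\bar\phi)$

Write $X_{12}=\hat{\mathbf n}\cdot\mathsf X\hat{\mathbf n}$. The symmetric matrix $\mathsf X$ has eigenvalues $(\gamma\pm3)/2$ and $-\gamma$, where $\gamma=\gamma_{12}$. Let $S_n(\gamma)=\langle X_{12}^n\rangle_{\hat n}$, and let $(\cdot)_n$ be the rising factorial. Averaging $\exp(t\,\mathbf g\cdot\mathsf X\mathbf g/2)$ over a standard Gaussian vector $\mathbf g$ gives

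$$
\sum_n\frac{(3/2)_n}{n!}S_nt^n=\det(1-t\mathsf X)^{-1/2}=\Big[1-\tfrac34(\gamma^2+3)t^2-\tfrac14\gamma(9-\gamma^2)t^3\Big]^{-1/2}.
$$

Therefore

$$
S_n(\gamma)=\frac{n!}{(3/2)_n}\sum_{2i+3k=n}\frac{(1/2)_{i+k}}{i!\,k!}\Big[\tfrac34(\gamma^2+3)\Big]^i\Big[\tfrac14\gamma(9-\gamma^2)\Big]^k.\tag{3.2}
$$

For $n\ge2$ we define rational numbers $g_{nj}$ by

$$
\frac{4S_n}{n!\,(n-1)}=\sum_{j\le n}g_{nj}P_j(\gamma).
$$

The radial integration then yields

$$
B_{12}=-\frac{4\pi}3a^3+\frac\pi3\sum_{n\ge2}(\bar\epsilon\mu_1\mu_2)^na^{3-3n}\sum_jg_{nj}P_j(\gamma_{12}).\tag{3.3}
$$

By the addition theorem, averaging over $\mathbf e_2$ replaces $P_j(\gamma_{12})$ by $\mathcal L_j(\alpha_2)P_j(\mathbf e_1\cdot\mathbf h)$. Thus $\Psi_{1,1}=0$, and for $n\ge2$

$$
\Psi_{1,n}=\Big\langle(\mu_1\mu_2)^na^{3-3n}\sum_jg_{nj}\,[jj0]\Big\rangle_P .\tag{3.4}
$$

The sum over $j$ is the function $G_n^P$ of [1], now for every $n$.

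### C. The contribution in $O(\bar\phi^2)$

#### 1. The chain

Inserting (3.3) into (2.4), the coefficient of $\bar\epsilon^{\,\nu}$ is

$$
\Psi^{\rm ch}_\nu=2\sum_{\substack{n+n'=\nu\\ n,n'\ge2}}\ \sum_{j,j'}g_{nj}g_{n'j'}\Big\langle\frac{\mu_1^\nu\mu_2^n\mu_3^{n'}}{a^{3n-3}b^{3n'-3}}\,C_{jj'}(\alpha_1)\,\mathcal L_j(\alpha_2)\mathcal L_{j'}(\alpha_3)\Big\rangle_P ,\tag{3.5}
$$

where

$$
C_{jj'}=\sum_k(2k+1)\begin{pmatrix}j&j'&k\\0&0&0\end{pmatrix}^{2}\mathcal L_k-\mathcal L_j\mathcal L_{j'}
$$

is the covariance of $P_j$ and $P_{j'}$. The chain first contributes at $\nu=4$. Note also that $d\mathcal L_j/d\alpha=C_{1j}$, so field derivatives introduce no new functions.

#### 2. Separation of the triangle

As a function of $\hat{\mathbf n}$, the polynomial $X_{ij}^n$ is a sum of spherical harmonics of even degree $l\le2n$,

$$
(X_{ij}^n)_l(\hat{\mathbf n})=(2l+1)\big\langle P_l(\hat{\mathbf n}\cdot\hat{\mathbf n}')X_{ij}^n(\hat{\mathbf n}')\big\rangle_{\hat n'} .
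$$

For $n=1$ only $l=2$ occurs. The Fourier transform of $w_n(X^n)_l$ is $4\pi u_{n,l}(k)(X^n)_l(\hat{\mathbf k})$, where

$$
u_{n,l}(k;a)=(-1)^{l/2}\int_0^\infty r^2w_n(r;a)j_l(kr)\,dr .
$$

The triangle is the integral of a product of three such transforms over $d^3k/(2\pi)^3$. All three contain the same direction $\hat{\mathbf k}$, so the integral factorizes:

$$
\Psi^{\rm tr}_\nu=48\sum_{n+n'+n''=\nu}\ \sum_{l,l',l''}\Big\langle\frac{\mu_1^{n+n'}\mu_2^{n+n''}\mu_3^{n'+n''}}{n!\,n'!\,n''!}\;\Gamma^{nn'n''}_{ll'l''}\,A^{nn'n''}_{ll'l''}\Big\rangle_P ,\tag{3.6}
$$

$$
\Gamma^{nn'n''}_{ll'l''}=\frac4\pi\int_0^\infty k^2\,u_{n,l}(k;a)\,u_{n',l'}(k;b)\,u_{n'',l''}(k;c)\,dk,\tag{3.7}
$$

$$
A^{nn'n''}_{ll'l''}=\Big\langle\big\langle(X_{12}^n)_l\,(X_{13}^{n'})_{l'}\,(X_{23}^{n''})_{l''}\big\rangle_{\hat n}\Big\rangle_0 .\tag{3.8}
$$

The factor $\Gamma$ depends only on the diameters and $A$ only on the $\alpha_i$. Since $A$ vanishes unless $l,l',l''$ obey the triangle rule, we assume this rule from now on.

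#### 3. The orientational factor

Relative to the isotropic measure, the Boltzmann weight of moment $i$ is $\sum_j(2j+1)\mathcal L_j(\alpha_i)P_j(\mathbf e_i\cdot\mathbf h)$. Hence

$$
A^{nn'n''}_{ll'l''}=\sum_{j_1j_2j_3}[j_1j_2j_3]\,\Big\langle(X_{12}^n)_l(X_{13}^{n'})_{l'}(X_{23}^{n''})_{l''}\prod_{i=1}^3(2j_i+1)P_{j_i}(\mathbf e_i\cdot\mathbf h)\Big\rangle_{\hat n,e_1,e_2,e_3}.\tag{3.9}
$$

The degrees of the polynomials restrict the sum to $j_1\le n+n'$, $j_2\le n+n''$ and $j_3\le n'+n''$. Its coefficients are rational numbers given by (3.1).

#### 4. The geometric factor

We first need the integral of three spherical Bessel functions. Such integrals are classical [14], and we derive the form required here. Let $s_l(t)=tj_l(t)$, and let $y_l$ be the spherical Neumann function. Put

$$
\kappa_l(t)=-t\,y_l(t)=\sum_{i\ge0}\beta_{li}\,t^{2i-l},\qquad\beta_{li}=\frac{(2l-1)!!}{2^i\,i!\prod_{r=1}^i(2l+1-2r)} .
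$$

With $\lambda=(l+l'+l'')/2$, we claim that

$$
\frac4\pi(-1)^\lambda\int_0^\infty k^2j_l(kx)j_{l'}(ky)j_{l''}(kz)\,dk=\frac{\Lambda}{xyz},\tag{3.10}
$$

$$
\Lambda=(-1)^\lambda\sum_{i+i'+i''=\lambda}\beta_{li}\beta_{l'i'}\beta_{l''i''}\;x^{2i-l}y^{2i'-l'}z^{2i''-l''},
$$

if $x,y,z$ form a triangle, and that the integral vanishes otherwise.

To see this, extend the even integrand $s_ls_{l'}s_{l''}/k$ to the real line and pass below $k=0$. Insert $s_l=(h_l^+-h_l^-)/2i$, where $h_l^\pm=\kappa_l\pm is_l$ is $e^{\pm it}$ times a polynomial in $1/t$. Only terms with positive frequency $\pm x\pm y\pm z$ contribute, each through its residue at zero. For a triangle they give $-\pi/8$ times the constant term in $k$ of

$$
h^+h^+h^+-h^-h^+h^+-h^+h^-h^+-h^+h^+h^- .
$$

The even part of this expression is $-2(\kappa\kappa\kappa+\kappa ss+s\kappa s+ss\kappa)$. The last three products have no constant term, since, e.g., $\kappa ss=O(k^{\,l'+l''-l+2})$. The first product gives (3.10). If instead $z>x+y$, the contributing terms add up to a multiple of $ssh^+$, which has no constant term either.

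Inserting (3.10) into (3.7), we obtain

$$
\Gamma=\int_{\rm triangles}xyz\,w_n(x;a)\,w_{n'}(y;b)\,w_{n''}(z;c)\,\Lambda\;dx\,dy\,dz .\tag{3.11}
$$

The exchange of integrations is allowed for radial functions supported away from $0$ and $\infty$, where the partial $k$ integrals are uniformly bounded. As these functions are arbitrary, $\Lambda\langle YY'Y''\rangle_{\hat n}$ equals the average of $Y(\hat{\mathbf r}_{12})Y'(\hat{\mathbf r}_{13})Y''(\hat{\mathbf r}_{23})$ over rotations of the triangle, for any harmonics of degrees $l,l',l''$. In particular $\Lambda$ is bounded, and (3.11) holds for the $w_n$ by (2.5).

Each monomial of $\Lambda$ leads to an integral

$$
I(p,q,s)=\int_{\substack{\rm triangles\\ x>a,\ y>b,\ z>c}}\frac{dx\,dy\,dz}{x^{p+1}y^{q+1}z^{s+1}},
$$

with

$$
p=3n+l-2-2i,\qquad q=3n'+l'-2-2i',\qquad s=3n''+l''-2-2i''.\tag{3.12}
$$

The domain is the octant $x>a$, $y>b$, $z>c$ minus three disjoint wedges such as $x>y+z$. In this wedge the condition $x>a$ holds automatically, because $b+c>a$. This is why unequal diameters require no case distinctions.

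For $p,q,s>0$, integration over $x$ in this wedge leaves $p^{-1}\int(y+z)^{-p}y^{-q-1}z^{-s-1}dy\,dz$ over $y>b$, $z>c$. We split this region along $y/z=b/c$. In the part with $y/z<b/c$ we use the variables $y$ and $\tau=y/z$, and we treat the other part symmetrically. With $\sigma=p+q+s$ the result is

$$
I(p,q,s)=\frac1{pqs\,a^pb^qc^s}-\frac1\sigma\sum_{\rm perm}\frac{\mathcal R(p,s;b/c)}{p\,b^\sigma},\qquad\mathcal R(p,s;t)=\int_0^t\frac{\tau^{p+s-1}}{(1+\tau)^p}\,d\tau .\tag{3.13}
$$

The sum runs over the six permutations of the pairs $(p,a)$, $(q,b)$, $(s,c)$. By analytic continuation, (3.13) holds whenever $p+q$, $p+s$ and $q+s$ have positive real parts.

For the exponents (3.12), single monomials may diverge although their sum does not. We therefore multiply $w_n(r)$ by $r^{-\delta}$ in every bond of order $n\ge1$. By (2.5), the integral (3.11) is then analytic for $\operatorname{Re}\delta>-1$. If at most one bond has order zero, it can be evaluated monomial by monomial for large $\delta$. Its value at $\delta=0$ is thus the sum of the constant terms of the individual Laurent series. We denote these constant terms by $I_{\rm fp}$.

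A bond of order zero is written as $w_0=\theta(z-c)-1$. Then $l''=0$, $l=l'$, and $\Lambda$ is $P_l$ of the angle at particle 1. The term $-1$ therefore contributes only for $l=0$, in which case $n,n'\ge2$. For $n,n'\ge1$ and $n''\ge0$ we arrive at

$$
\Gamma^{nn'n''}_{ll'l''}=(-1)^\lambda\sum_{i+i'+i''=\lambda}\beta_{li}\beta_{l'i'}\beta_{l''i''}\,I_{\rm fp}(p,q,s)\;-\;\delta_{n''0}\,\delta_{l0}\,\frac{2\,a^{3-3n}b^{3-3n'}}{9(n-1)(n'-1)} .\tag{3.14}
$$

The remaining case has two bonds of order zero. It involves only the overlap volume of two spheres and gives $\Gamma^{n00}_{000}=b^3c^3J_{n,0}$, with $J_{n,0}$ from (A3). All other placements of the bonds follow by relabeling.

It remains to identify the functions in $I_{\rm fp}$. For $\nu\ge3$ we have $\sigma=3\nu-6>0$. To continue $\mathcal R$, subtract finitely many Taylor terms of $(1+\tau)^{-p}$, which integrate to $t^{p+s+k}/(p+s+k)$. At $\delta=0$ the remainder is the integral of a rational function whose only pole is at $\tau=-1$.

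If $p=0$, the factor $1/p$ also brings in $\int\tau^{s-1}\ln(1+\tau)\,d\tau$. This is elementary unless $s=0$, when it equals $-\mathrm{Li}_2(-t)$. Double poles in $\delta$, and with them products of logarithms, likewise require two vanishing exponents.

Now $p=q=0$ forces $n$ and $n'$ to be even and at least 2. The condition $i+i'\le\lambda$ then gives $l''\ge3(n+n')-4\ge8$, so that $n''\ge4$ and $\nu\ge8$. Consequently, **through seventh order the geometric factors contain only rational functions of $a,b,c$ and logarithms of $a,b,c,a+b,a+c,b+c$.** At higher orders, only products of two logarithms and dilogarithms $\mathrm{Li}_2(-b/c)$, with permuted arguments, can appear in addition.

#### 5. The magnetization contribution

We iterate (2.2) to second order in $\bar\phi$. With primes denoting derivatives and all functions evaluated at $\bar\alpha$,

$$
L_{0,0}=\mathcal L_{\rm poly},\qquad L_{1,1}=8\mathcal L_{\rm poly}\mathcal L_{\rm poly}',\qquad L_{1,n}=\Psi_{1,n}'\quad(n\ge2).
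$$

For every $n\ge2$,

$$
\boxed{\,L_{2,n}=\frac{d}{d\bar\alpha}\Big[\Psi^{\rm tr}_n+\Psi^{\rm ch}_n+8\mathcal L_{\rm poly}\Psi_{1,n-1}'+32\,\delta_{n2}\,\mathcal L_{\rm poly}^2\mathcal L_{\rm poly}'\Big].}\tag{3.15}
$$

The remaining coefficients with $m\le2$ vanish. Together with (3.4)–(3.6), (3.9), (3.13) and (3.14), this is the main result. Apart from the average over the size distribution, each coefficient is a finite closed expression.

### D. The terms in $O(\bar\phi^2\bar\epsilon^3)$ and $O(\bar\phi^2\bar\epsilon^4)$

At low orders there is a shortcut. With $F(t)=j_1(t)/t$,

$$
u_{0,0}=-a^3F(ka),\qquad u_{1,2}=-F(ka).
$$

Bonds of orders zero and one thus have the same radial transform. Define

$$
J_{n,l}(a;b,c)=\frac4\pi\int_0^\infty k^2u_{n,l}(k;a)F(kb)F(kc)\,dk,
$$

$$
K_l=\frac{4c^3}\pi\int_0^\infty k^2u_{2,l}(k;a)\,u_{2,l}(k;b)F(kc)\,dk .
$$

Then

$$
\Gamma^{n00}_{000}=b^3c^3J_{n,0},\qquad\Gamma^{n10}_{220}=c^3J_{n,2},\qquad\Gamma^{n11}_{l22}=J_{n,l},\qquad\Gamma^{220}_{ll0}=-K_l .
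$$

Counting the placements of the bonds in (3.6), we obtain for $\Psi_{2,n}=\Psi_n^{\rm tr}+\Psi_n^{\rm ch}$

$$
\Psi_{2,2}=\big\langle72\mu_1^2\mu_2^2b^3c^3J_{2,0}A^{200}+144\mu_1^2\mu_2\mu_3c^3J_{1,2}A^{110}\big\rangle_P,\tag{3.16}
$$

$$
\Psi_{2,3}=\big\langle24\mu_1^3\mu_2^3b^3c^3J_{3,0}A^{300}+144\mu_1^3\mu_2^2\mu_3c^3J_{2,2}A^{210}+48\mu_1^2\mu_2^2\mu_3^2J_{1,2}A^{111}\big\rangle_P,\tag{3.17}
$$

$$
\begin{aligned}
\Psi_{2,4}=\Big\langle\,&6\mu_1^4\mu_2^4b^3c^3J_{4,0}A^{400}+48\mu_1^4\mu_2^3\mu_3c^3J_{3,2}A^{310}\\
&+\sum_{l=0,2,4}\big(72\mu_1^3\mu_2^3\mu_3^2J_{2,l}A_l^{211}-36\mu_1^4\mu_2^2\mu_3^2K_lA_l^{220}\big)\\
&+\frac{32}{225}\frac{\mu_1^4\mu_2^2\mu_3^2}{a^3b^3}\,C_{22}(\alpha_1)\,[022]\,\Big\rangle_P .
\end{aligned}\tag{3.18}
$$

Here $C_{22}=\frac15+\frac27\mathcal L_2+\frac{18}{35}\mathcal L_4-\mathcal L_2^2$. Lower indices of $A$ that are fixed by the triangle rule have been dropped. The functions $J$ and $K$ are given in Appendix A, and the functions $A$ in Appendix B.

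## IV. Selected results for the magnetization

### A. Initial susceptibility

Since $\mathcal L_j=O(\alpha^j)$, only the brackets $[110]$, $[101]$ and $[011]$ contribute to (3.16)–(3.18) in order $\bar\alpha^2$. Equation (2.2) gives $\chi=\chi_s/(1-\chi_s/3)$, where $\chi_s=24\bar\phi\bar\epsilon\,\Psi''(0)$. Thus

$$
\frac{\chi_s}{8\bar\phi\bar\epsilon}=\langle\mu_1^2\rangle_P+\frac23\bar\phi\sum_{n\ge3}\bar\epsilon^{\,n}g_{n1}\big\langle(\mu_1\mu_2)^{n+1}a^{3-3n}\big\rangle_P+\frac23\bar\phi^2\big(k_2\bar\epsilon^2+k_3\bar\epsilon^3+k_4\bar\epsilon^4+\dots\big)+O(\bar\phi^3),\tag{4.1}
$$

with

$$
\begin{aligned}
k_2&=96\,\langle\mu_1^2\mu_2^2\mu_3^2c^3J_{1,2}\rangle_P,\\
k_3&=\tfrac{288}{25}\langle\mu_1^4\mu_2^4b^3c^3J_{3,0}\rangle_P+\tfrac{192}5\langle\mu_1^4\mu_2^2\mu_3^2c^3J_{2,2}\rangle_P,\\
k_4&=\tfrac{288}{25}\langle\mu_1^4\mu_2^4\mu_3^2(4c^3J_{3,2}+3J_{2,0}+J_{2,2})\rangle_P .
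\end{aligned}
$$

For identical spheres, the case studied in [8], we put $\chi_L=8\phi\epsilon$ and find

$$
\frac\chi{\chi_L}=1+\frac{\chi_L}3\Big(1+\frac{\epsilon^2}{25}+\dots\Big)+\chi_L^2\Big[\frac1{144}+\Big(\ln2-\frac{1187}{600}\Big)\frac\epsilon{120}+\Big(\frac{7\ln2}{400}-\frac{29}{9000}\Big)\epsilon^2+\dots\Big]+O(\phi^3).\tag{4.2}
$$

The three coefficients in square brackets are about $0.0069$, $-0.0107$ and $0.0089$. Already at $\epsilon=1$, each of the two terms beyond $L_{2,2}$ is larger in magnitude than the term retained in [1].

### B. Convergence of the coupling series

Suppose that $\Delta_i$ and $\mu_i$ are bounded and that $\epsilon_*=\sup\bar\epsilon\mu_i\mu_j/\Delta_{ij}^3$ is finite. Since $|X|\le2$, the bond of order $n$ has $L^{3/2}$ norm at most $(8\pi/3)^{2/3}a^2(2\epsilon_*)^n/n!$. For $n\ge2$, its contribution to $B_{12}$ is at most $(4\pi/3)a^3(2\epsilon_*)^n/n!$ in magnitude. Equations (2.4) and (2.5) then give

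$$
|\bar\epsilon^{\,\nu}\Psi^{\rm tr}_\nu|\le\frac{128}3\langle(abc)^2\rangle_P\frac{(6\epsilon_*)^\nu}{\nu!},\qquad|\bar\epsilon^{\,\nu}\Psi^{\rm ch}_\nu|\le32\langle a^3b^3\rangle_P\frac{(4\epsilon_*)^\nu}{\nu!}.
$$

A field derivative of an average is a covariance with the bounded quantity $\sum_i\mu_i\mathbf e_i\cdot\mathbf h$, so it costs only a constant factor. By (3.15),

$$
|\bar\epsilon^{\,\nu}L_{2,\nu}(\bar\alpha)|\le C\,\frac{(6\epsilon_*)^\nu}{\nu!},\tag{4.3}
$$

where $C$ depends only on the distribution. The same argument bounds $L_{1,\nu}$. The series therefore represents the magnetization coefficients of orders $\bar\phi$ and $\bar\phi^2$ at every coupling, uniformly in the field.

The cutoff is essential. Let $\mu\ge\zeta\Delta^3$ for large $\Delta$, with some $\zeta>0$, and let $W(D)$ be the probability of $D\le\Delta\le2D$. Assume $\ln W(D)=o(D^3)$, as is true for lognormal and gamma distributions.

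For even $n$ we have $g_{n1}=0$. For odd $n$, every term of $\gamma S_n(\gamma)$ in (3.2) is nonnegative. Keeping only the term $k=1$ and using $n!/(3/2)_n\ge1/(n+1)$ gives

$$
g_{n1}\ge\frac{21}{5(n^2-1)\,n!}.
$$

Restrict both diameters to $[D,2D]$, with $D$ large. The $n$th term of the sum in (4.1) is then at least $g_{n1}W(D)^2(\bar\epsilon\zeta^2D^3/8)^n$. Choose $D^3=tn$ and use $n^n\ge n!$. Along odd $n$, the lower limit of the $n$th root of this term is at least $\bar\epsilon\zeta^2t/8$, for every $t$.

The sum thus has zero radius of convergence. Its terms are nonnegative, so the pair contribution to $\chi$ is infinite for every $\bar\epsilon>0$. For such distributions, including the lognormal ones used in [1], one must either impose a largest diameter or regard the coupling expansion as a divergent series to be truncated.

## V. Comparison to known cases

*Second order.* The functions of Appendix A satisfy $24b^3c^3J_{2,0}=f^G$ and $2c^3J_{1,2}=f^K$, where $f^G$ and $f^K$ are the geometric functions of [1]. Equations (3.15) and (3.16) therefore reproduce its $L_{2,2}$. Equation (4.2) contains the known term $\chi_L^3/144$ [2,4].

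*Zero field.* For identical spheres, (3.4) and (3.16)–(3.18) give

$$
2\Psi_{2,2}=4\ln2+\tfrac23,\qquad2\Psi_{2,3}=-\tfrac{20}9,\qquad2\Psi_{2,4}+\Psi_{1,2}^2=\tfrac{661727}{9600}-\tfrac{1468}{15}\ln2 .
$$

These are the coefficients of the logarithmic free energy of [9].

*The general formula.* For $a=b=c=1$, Eq. (3.13) yields

$$
I_{\rm fp}(1,1,1)=2\ln2-1,\qquad I_{\rm fp}(-1,1,3)=\ln2+\tfrac1{12},\qquad I_{\rm fp}(-3,3,3)=\tfrac{22}9\ln2-\tfrac{13}{54}.
$$

These enter $\Gamma^{111}_{222}$ in (3.14) with total weights $-\frac18$, $-\frac98$ and $\frac9{16}$. The sum is $-\frac5{48}$, which agrees with the independently calculated $J_{1,2}$.

*Saturation.* When all brackets equal one, $X=2P_2$. The third-order factors $A$ must then equal $\frac{16}{35}$, and $A^{400}$ and $A^{310}$ must equal $\frac{48}{35}$. Both $A_l^{211}$ and $A_l^{220}$ must equal $\frac{16}{25},\frac{64}{245},\frac{576}{1225}$ for $l=0,2,4$. The expressions in Appendix B have these values.

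## VI. Conclusion

We have completed the cluster expansion (1.1) through second order in the volume fraction. Equation (3.15) gives every $L_{2,n}$ for arbitrary fields and arbitrary polydispersity, and Eqs. (3.17) and (3.18) make the two orders beyond [1] explicit. Each coefficient is the size average of a finite sum, whose geometric factors are elementary through seventh order.

The coupling series converges for distributions with a cutoff and diverges for the usual distributions without one. We have not calculated terms of order $\bar\phi^3$, and we make no claim about convergence in $\bar\phi$. A comparison with measured or simulated magnetization curves remains to be done.

## Appendix A: The functions $J_{n,l}$ and $K_l$

Let $\tilde j_l=(-1)^{l/2}j_l$. The Bessel recursions give

$$
\Big(\partial_x+\frac{l+3}x\Big)\tilde j_{l+2}(kx)=\Big(\partial_x-\frac lx\Big)\tilde j_l(kx).\tag{A1}
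$$

Multiplying by $x^{3-3n}$ and integrating from $a$ to $\infty$, we get

$$
(3n+l)\,u_{n,l+2}=(3n-3-l)\,u_{n,l}+a^{3-3n}\big[\tilde j_{l+2}(ka)-\tilde j_l(ka)\big].\tag{A2}
$$

Define $U_l(x)=\frac4\pi\int_0^\infty k^2\tilde j_l(kx)F(kb)F(kc)\,dk$. Then $2\pi b^3c^3U_0$ is the overlap volume of two spheres of radii $b$ and $c$ at distance $x$. The functions $U_2$ and $U_4$ follow by integrating (A1), and they vanish for $x\le|b-c|$. With $d=b-c$ and $|d|<x<b+c$,

$$
\begin{aligned}
24b^3c^3U_0&=x^3-6(b^2+c^2)x+8(b^3+c^3)-\frac{3(b^2-c^2)^2}x,\\
24b^3c^3U_2&=\frac{x^3}2-\frac32(b^2+c^2)x+\frac{3(b^2-c^2)^2}{2x}-\frac{d^4(d^2+6bc)}{2x^3},\\
24b^3c^3U_4&=\frac{x^3}{16}+\frac14(b^2+c^2)x-\frac{9(b^2-c^2)^2}{8x}+\frac{5d^4(d^2+6bc)}{4x^3}-\frac{7d^6(d^2+8bc)}{16x^5}.
\end{aligned}
$$

All required $J_{n,l}$ now follow from

$$
J_{n,0}=\int_a^{b+c}x^{2-3n}U_0\,dx,\qquad J_{n,l+2}=\frac{(3n-3-l)J_{n,l}+a^{3-3n}[U_{l+2}(a)-U_l(a)]}{3n+l}.\tag{A3}
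$$

The integrand is a sum of four powers of $x$.

For $K_0$, Eq. (3.11) gives the integral of $[c^2-(x-y)^2]/(2x^5y^5)$ over $x>a$, $y>b$, $|x-y|<c$. Subtracting two wedges from the quadrant, we find

$$
K_0=\frac{9c^2-18(a^2+b^2)+32ab}{288a^4b^4}+\frac{\omega(a/c)+\omega(b/c)}{24c^6},\tag{A4}
$$

$$
\omega(t)=\int_t^\infty\frac{(x+3)\,dx}{x^5(x+1)^3}=35\ln\frac{1+t}t-\frac{24}t+\frac{15}{2t^2}-\frac8{3t^3}+\frac3{4t^4}-\frac{11}{1+t}-\frac1{(1+t)^2}.
$$

With $F_3(t)=j_3(t)/t$, Eq. (A2) gives

$$
2u_{2,2}=u_{2,0}-a^{-3}F(ka),\qquad8u_{2,4}=u_{2,2}+7a^{-3}F_3(ka).
$$

Hence

$$
K_2=\frac14\Big[K_0-\frac{c^3}{b^3}J_{2,0}(a;b,c)-\frac{c^3}{a^3}J_{2,0}(b;a,c)-\frac{c^3}{a^3b^3}J_{1,2}\Big],\tag{A5}
$$

$$
K_4=\frac1{64}\Big[K_2-\frac{7c^3}{b^3}E_1(a;b,c)-\frac{7c^3}{a^3}E_1(b;a,c)+\frac{49c^3}{a^3b^3}E_2\Big].\tag{A6}
$$

To define $E_1$ and $E_2$, let $\eta(x)=\frac4\pi\int_0^\infty k^2j_2(kx)F_3(kb)F(kc)\,dk$. Using $F_3(ka)=a^{-5}\int_0^ax^4j_2(kx)\,dx$, we have

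$$
E_1(a;b,c)=\int_a^\infty x^{-4}\eta\,dx,\qquad E_2=a^{-5}\int_0^ax^4\eta\,dx.
$$

By (3.10), $\eta$ vanishes for $x>b+c$. For $|d|<x<b+c$ it equals $(2b^5c^3)^{-1}\int_{|x-c|}^by^4\xi(1-\xi^2)\,dy$, where $\xi=(x^2+y^2-c^2)/(2xy)$. With $e=b^2-c^2$ this is

$$
384b^5c^3\eta=5x^5-12(b^2+5c^2)x^3+128c^3x^2+6(e^2+8c^2e-8c^4)x+\frac{4e^2(b^2+5c^2)}x-\frac{3e^4}{x^3}.
$$

The $k^2$ term of the inverse transform $\int_0^\infty x^2j_2(kx)\eta\,dx=2F_3(kb)F(kc)$ gives $\int_0^\infty x^4\eta\,dx=2b^2/21$. Therefore

$$
E_1(a;b,c)=\int_a^{b+c}x^{-4}\eta\,dx,\qquad E_2=\frac1{a^5}\Big[\frac{2b^2}{21}-\int_a^{b+c}x^4\eta\,dx\Big],\tag{A7}
$$

and both integrands are again finite sums of powers.

For $a=b=c=1$ the values are

$$
\begin{aligned}
&J_{1,2}=-\tfrac5{48},\qquad J_{3,0}=\tfrac{71}{2880},\qquad J_{3,2}=-\tfrac{79}{4320},\qquad J_{4,0}=\tfrac{2047}{110592},\\
&J_{2,0}=\tfrac{\ln2}{24}+\tfrac1{144},\qquad J_{2,2}=\tfrac{\ln2}{48}-\tfrac7{144},\qquad J_{2,4}=\tfrac{\ln2}{384}+\tfrac{91}{9216},\\
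&K_0=\tfrac{35}{12}\ln2-\tfrac{575}{288},\qquad K_2=\tfrac{17}{24}\ln2-\tfrac{61}{128},\qquad K_4=\tfrac5{96}\ln2-\tfrac{563}{16384}.
\end{aligned}
$$

## Appendix B: The functions $A$

Put $\gamma=\gamma_{12}$, $\gamma'=\gamma_{13}$, $\gamma''=\gamma_{23}$ and $\Pi=\gamma\gamma'\gamma''$. Equation (3.2) gives

$$
S_2=\tfrac15(\gamma^2+3),\qquad S_3=\tfrac2{35}\gamma(9-\gamma^2),\qquad S_4=\tfrac3{35}(\gamma^2+3)^2 .
$$

With $X_{ii}=3(\mathbf e_i\cdot\hat{\mathbf n})^2-1$, the pairing rule (3.1) gives

$$
(X_{12}^2)_2=\tfrac37(X_{11}+X_{22})-\tfrac27\gamma X_{12},\qquad(X_{12}^3)_2=\tfrac37(\gamma^2+3)X_{12},
$$

$$
\begin{aligned}
\langle X_{12}^2X_{13}X_{23}\rangle_{\hat n}&=\tfrac3{35}\big[(\gamma^2+7)\gamma'\gamma''+\gamma^3+3\gamma+2\gamma(\gamma'^2+\gamma''^2)\big],\\
\langle X_{12}^2X_{13}^2\rangle_{\hat n}&=\tfrac1{35}\big[(\gamma^2+3)(\gamma'^2+3)+2(\gamma\gamma'+3\gamma'')^2\big].
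\end{aligned}
$$

The $l=4$ terms below follow by subtracting the $l=0$ and $l=2$ terms from these two totals.

The field averages require only the addition theorem, as in Sec. III B, and the relation $\langle\mathbf e\mathbf e\rangle_0=\frac13\mathsf 1+\mathcal L_2(\mathbf h\mathbf h-\frac13\mathsf 1)$. For example,

$$
\begin{aligned}
\langle\Pi\rangle_0&=\tfrac19+\tfrac29\big([220]+[202]+[022]+[222]\big),\\
\langle(\gamma^2+3)\gamma'\gamma''\rangle_0&=\tfrac65[110]+\tfrac2{15}[330]+\tfrac4{75}Q,\\
Q&\equiv42[112]+3\big([132]+[312]\big)+2[332].
\end{aligned}
$$

We list each factor first after the average over $\hat{\mathbf n}$ and then after the field average.

*Second order:*

$$
\begin{aligned}
A^{200}&=\langle S_2\rangle_0=\tfrac23+\tfrac2{15}[220],\\
A^{110}&=\tfrac15\langle\gamma\gamma'+3\gamma''\rangle_0=\tfrac23[011]+\tfrac2{15}[211].
\end{aligned}
$$

*Third order:*

$$
\begin{aligned}
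A^{300}&=\langle S_3\rangle_0=\tfrac{12}{25}[110]-\tfrac4{175}[330],\\
A^{210}&=\tfrac2{35}\langle(3-\gamma^2)\gamma'+6\gamma\gamma''\rangle_0=\tfrac4{15}[101]+\tfrac{16}{75}[121]-\tfrac4{175}[321],\\
A^{111}&=\tfrac1{35}\langle9-3(\gamma^2+\gamma'^2+\gamma''^2)+16\Pi\rangle_0\\
&=\tfrac29+\tfrac2{45}\big([220]+[202]+[022]\big)+\tfrac{32}{315}[222].
\end{aligned}
$$

*Fourth order:*

$$
\begin{aligned}
A^{400}&=\langle S_4\rangle_0=\tfrac{24}{25}+\tfrac{96}{245}[220]+\tfrac{24}{1225}[440],\\
A^{310}&=\tfrac3{35}\langle(\gamma^2+3)(\gamma\gamma'+3\gamma'')\rangle_0=\tfrac{24}{25}[011]+\tfrac{48}{175}[211]+\tfrac{144}{1225}[231]+\tfrac{24}{1225}[431],\\[4pt]
A_0^{211}&=\tfrac1{25}\langle(\gamma^2+3)(\gamma'\gamma''+3\gamma)\rangle_0=\tfrac{12}{25}[110]+\tfrac4{75}[330]+\tfrac4{1875}Q,\\
A_2^{211}&=\tfrac1{245}\langle18\gamma+6\gamma^3+42\gamma(\gamma'^2+\gamma''^2)-(12+32\gamma^2)\gamma'\gamma''\rangle_0\\
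&=\tfrac4{25}[110]-\tfrac4{525}[330]+\tfrac{24}{875}[112]+\tfrac{292}{6125}\big([132]+[312]\big)-\tfrac{256}{18375}[332],\\
A_4^{211}&=\tfrac{72}{1225}\langle(\gamma^2+3)(3\gamma'\gamma''-\gamma)\rangle_0=\tfrac{288}{30625}Q,\\[4pt]
A_0^{220}&=\tfrac1{25}\langle(\gamma^2+3)(\gamma'^2+3)\rangle_0\\
&=\tfrac49+\tfrac4{45}\big([220]+[202]\big)+\tfrac4{1125}[022]+\tfrac8{1575}[222]+\tfrac8{875}[422],\\
A_2^{220}&=\tfrac1{245}\langle4\gamma^2\gamma'^2+42(\gamma^2+\gamma'^2)+54\gamma''^2-60\Pi-18\rangle_0\\
&=\tfrac4{45}+\tfrac4{63}\big([220]+[202]\big)+\tfrac{148}{1575}[022]-\tfrac{808}{15435}[222]+\tfrac{32}{8575}[422],\\
A_4^{220}&=\tfrac{36}{1225}\langle\gamma^2\gamma'^2-7(\gamma^2+\gamma'^2)+10\gamma''^2+20\Pi-1\rangle_0\\
&=\tfrac{288}{42875}\big(49[022]+20[222]+[422]\big).
\end{aligned}
$$
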